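\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smooth diffeomorphisms without zero Lyapunov exponents and with infinitely many measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed manifold of dimension at least three we construct a $C^\infty$ diffeomorphism with infinitely many ergodic measures of maximal entropy, whose Lyapunov exponents are bounded away from zero uniformly over all ergodic measures. Thus Ben Ovadia's countability theorem is optimal, and the finiteness theorem of Buzzi, Crovisier and Sarig for surfaces fails in dimension three even in the absence of small exponents.

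The construction also gives a converse to Ben Ovadia's coding theorem: up to almost Borel isomorphism, every countable Markov shift of finite entropy is a $C^\infty$ diffeomorphism without zero exponents, with finitely many horseshoes and fixed points removed. Applications include hyperbolic measures of maximal entropy which mix arbitrarily slowly.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Sarig \cite{Sa} in dimension two, and Ben Ovadia \cite{BO} in every dimension, coded the hyperbolic measures of a $C^{1+\beta}$ diffeomorphism by countable Markov shifts. They deduced that there are at most countably many ergodic hyperbolic measures of maximal entropy. For $C^\infty$ surface diffeomorphisms with positive entropy much more is true: these measures are finite in number \cite{BCS1}, and exponentially mixing up to a period \cite{BCS2}.

The familiar obstruction to finiteness in higher dimension is a zero Lyapunov exponent, as in the product of an Anosov map with the identity. We show that there is a second obstruction. It is present already in dimension three, and no lower bound on the exponents removes it.

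\subsection{Main results}
Throughout, $M$ is a closed smooth manifold of dimension $d\geq3$, and measures are invariant Borel probability measures. An ergodic measure is \emph{$\chi$-hyperbolic} if it has exponents of both signs and none in $[-\chi,\chi]$. A diffeomorphism is \emph{without zero exponents} if no ergodic measure has a zero exponent. A \emph{horseshoe} is an infinite compact uniformly hyperbolic set on which the dynamics is conjugate to a transitive subshift of finite type.

\begin{theorem}\label{A}
There exist $\chi>0$ and a $C^\infty$ diffeomorphism $f$ of $M$ with $h_{top}(f)=\log2$ such that:
\begin{enumerate}
\item[(1)] No ergodic measure of $f$ has a Lyapunov exponent in $[-\chi,\chi]$.
\item[(2)] $f$ has infinitely many pairwise disjoint topologically mixing horseshoes of entropy $\log 2$.
\end{enumerate}
In particular $f$ has infinitely many $\chi$-hyperbolic Bernoulli measures of maximal entropy.
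\end{theorem}

By \cite{BCS1}, the dimension cannot be lowered.

A \emph{topological Markov shift} (TMS) is the left shift $\sigma$ on the space $\Sigma$ of bi-infinite paths in a countable directed graph. Its entropy is the supremum of the entropies of its measures. Two Borel systems are \emph{almost Borel isomorphic} if they become Borel isomorphic after removing invariant Borel sets which are null for every non-atomic ergodic measure. The next theorem says that in this category smoothness restricts the shifts which can appear only through the finiteness of their entropy.

\begin{theorem}\label{B}
Let $\Sigma$ be any TMS of finite entropy. There exist a $C^\infty$ diffeomorphism $f$ of $M$ without zero exponents, and a finite union $\Gamma$ of horseshoes and fixed points, such that $(M\setminus\Gamma,f)$ and $(\Sigma,\sigma)$ are almost Borel isomorphic.
\end{theorem}

\subsection{Applications}
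\begin{theorem}\label{C}
Let $a_n>0$ be any sequence tending to $0$. There is a $C^\infty$ diffeomorphism $f$ of $M$ without zero exponents, with infinitely many mixing $\frac12$-hyperbolic measures of maximal entropy $\mu_j$, and there is $\varphi\in C^\infty(M)$, such that for every $j$,
$$\limsup_{n\to\infty}\frac1{a_n}\Big|\int\varphi\cdot\varphi\circ f^n\,d\mu_j-\Big(\int\varphi\,d\mu_j\Big)^2\Big|=\infty .$$
\end{theorem}

Let $P_n(f)$ be the number of fixed points of $f^n$. When there is a hyperbolic measure of maximal entropy, \cite{BO} bounds $e^{-nh_{top}(f)}P_n(f)$ from below along the multiples of some integer. There is no matching upper bound, even if the exponents of all periodic orbits are bounded away from zero.

\begin{theorem}\label{D}
The diffeomorphism in theorem \ref{A} can be chosen so that $P_n(f)<\infty$ for all $n$ and $e^{-nh_{top}(f)}P_n(f)\to\infty$. The coding $\Sigma_\chi$ which \cite{BO} associates with it has infinitely many irreducible components of maximal entropy.
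\end{theorem}

\subsection{Comparison to other results in the literature}
Every $C^\infty$ diffeomorphism has a measure of maximal entropy \cite{Ne}. Besides surface diffeomorphisms, finiteness is known for $C^\infty$ three-dimensional flows with positive entropy \cite{Za,BCLLY,LL}. For diffeomorphisms in higher dimension it is known under strong positive recurrence \cite{BCS2}. Mongez, Pacifico and Poletti \cite{MPP} prove it for classes of partially hyperbolic diffeomorphisms whose measures of maximal entropy are all $\chi$-hyperbolic. Theorem \ref{A} shows that in results of this kind $C^\infty$ smoothness cannot replace the dominated splitting.

Infinitely many hyperbolic measures of maximal entropy are easy to produce if one gives up property (1): multiply an Anosov map by a circle map with infinitely many hyperbolic fixed points. But then the exponents tend to zero, and some measure of maximal entropy is not hyperbolic. We know of no earlier $C^\infty$ example, in any dimension, with infinitely many $\chi$-hyperbolic ergodic measures of maximal entropy for a fixed $\chi$.

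In finite smoothness, examples with no measure of maximal entropy, or with infinitely many, are built by creating entropy at small scales \cite{Mi,Bu1,Ru,Bu2}. This is impossible in class $C^\infty$, and our mechanism is different. We do borrow from these works the use of countably many disjoint perturbations, and the analysis of a smooth map by counting loops in a graph. Three-dimensional horseshoes given by step skew products with heterodimensional cycles are studied in \cite{DG} and its references. Averaging two exponents by exchanging their directions is an idea of Ma\~n\'e, developed in \cite{Bo,BDP}.

Our results are negative in nature: they mark the limits of the general theory. The examples are dissipative, non-transitive and very degenerate, and they use flat functions. We prove nothing about real-analytic, conservative or transitive diffeomorphisms.

\subsection{Overview of the construction}
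We use coordinates $(x,s,c)$. The pair $(x,s)$ follows a Smale horseshoe, so $s$ records the past symbols. The coordinate $c$ decides which branches of the horseshoe are available. The orbits of interest run repeatedly through a cycle of seven states. There are three ideas.
\begin{enumerate}
\item \underline{A timer.} First $c$ is contracted, then a flat function of $s$ is added to it, and then it is expanded. The orbit survives only if each phase has a prescribed duration.
\item \underline{An exchange.} At the end of a cycle $s$ and $c$ are exchanged. The net effect of a cycle on $c$ is weak, but the exchange makes both directions share the strong contraction of $s$. It also passes an integer, the \emph{level}, to the next cycle. The level cannot increase, so each level is a separate subsystem.
\item \underline{Compensation.} A cycle forces some symbols, and this costs entropy. On the other hand, the contraction phase has two identical states, and the moment of passing from one to the other is free. When the cycle is exponentially longer than its forced part, this freedom repays the cost exactly.
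\end{enumerate}

The main difficulty is to control the orbits which were not designed. Branches disappear through folds, and one unwanted family of returning orbits could raise the entropy above $\log2$. Sections \ref{sec1} and \ref{sec2} are arranged so that every orbit through a fold can be followed. Sections \ref{sec3} and \ref{sec4} then list all the ergodic measures.

\subsection{Notation}
\begin{enumerate}
\item $\N=\{1,2,\dots\}$. We fix an even integer $q\geq2$, and put $\lambda:=100q$ and $\eps:=\lambda^{-2}$. Only theorem \ref{B} needs $q>2$.
\item $I:=[-8,8]$, $K:=[-200,200]$, $\Pi:=[-20,20]\times I$, $\Omega:=\Pi\times K$ and $Q:=[-1,1]\times I\times K$.
\item An \emph{embedding} of a box is the restriction of an orientation preserving $C^\infty$ embedding of a neighborhood of the box.
\item The \emph{disc theorem} is the following fact (\cite{Pa}, \cite[\S8.3]{Hi}). Two embeddings of a finite disjoint union of closed $n$-dimensional boxes into an open $n$-dimensional box $U$, $n\geq 2$, differ by a compactly supported diffeomorphism of $U$.
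\end{enumerate}

\section{Horseshoes with windows}\label{sec1}
\subsection{The planar horseshoe}
The \emph{symbols} are $0,1,\dots,q+1$. Put $p_0:=0$, $p_i:=\frac35+\frac{3(i-1)}{4\lambda}$ for $i\geq1$, and
$$h_i(s):=p_i+(-1)^i\eps s .$$
The symbols are grouped in \emph{pairs} $\{2e,2e+1\}$, $0\leq e\leq q/2$. Let
$$S_e:=[h_{2e}(-8),h_{2e+1}(-8)],\qquad S_*:=[-2,-1].$$
The intervals $h_i(I)$ are pairwise disjoint, and so are $S_*,S_0,\dots,S_{q/2}$. Moreover
\begin{equation}\label{strips}
h_0(s)=\eps s,\qquad h_i(I)\subset(\tfrac12,1)\ \text{ for } i\geq1,\qquad S_{q/2}\subset(\tfrac12,1).
\end{equation}

Choose disjoint closed intervals $X_{q+1}<\dots<X_0$ in $(-1,1)$. Let $g_i:X_i\to[-2,2]$ be the affine bijection whose slope has sign $(-1)^i$, so that $|g_i'|>2$. Let $Z_e$ be the convex hull of $X_{2e}\cup X_{2e+1}$. We fix an embedding $H:\Pi\to\operatorname{int}\Pi$ such that:
\begin{enumerate}
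\item[(H1)] $H(x,s)=(g_i(x),h_i(s))$ on $X_i\times I$.
\item[(H2)] For $s\in I$, the set $U_e(s):=H(Z_e\times\{s\})$ is a convex arc lying between the heights $h_{2e}(s)$ and $h_{2e+1}(s)$. The gap between $X_{2e+1}$ and $X_{2e}$ is mapped into $\{x<-2\}$.
\item[(H3)] Points with $x\notin\bigcup_eZ_e$ are mapped into $\{x>2\}$. On $\{x\geq1\}$, $H$ is an affine contraction with image in $\{x>4\}\times S_*$.
\end{enumerate}
This is Smale's horseshoe with $q+2$ straight branches. The rectangle is stretched to a thin band which zigzags downwards. It turns on the left inside each pair and on the right between pairs, and its end is placed in $\{x>4\}\times S_*$.

The arcs $U_e(s)$ are nested, open to the right, and shrink as $s$ grows. Hence the convex hull $V_e$ of $U_e(3)$ contains $U_e(s)$ for $s\geq3$, and is disjoint from $U_e(s)$ for $s<3$. A point of $V_e$ which moves horizontally to the right stays in $V_e$ until it reaches $\{x=2\}$.

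\subsection{Windows}
The next proposition makes the pair $e$ available only when $s<3$ and $c$ lies in a given window $W_e$.

\begin{prop}\label{windows}
For $0\leq e\leq q/2$ let $W_e^0\subset W_e\subset K$, with $W_e^0$ compact and $W_e$ open. Let $G:\R^2\to\operatorname{int}(I\times K)$ be an orientation preserving diffeomorphism with $G(s,c)=(s,c/100)$ on $S_*\times K$. There is an embedding $F:\Omega\to\operatorname{int}\Omega$ with the following properties, where $z=(x,s,c)$.
\begin{enumerate}
\item[(1)] Every forward orbit which leaves $Q$ converges to one hyperbolic attracting fixed point.
\item[(2)] If $F(z)\in Q$, then $s<3$, and for some $e$ we have $x\in Z_e$, $c\in W_e$ and $F(z)=(x',G(s',c))$ with $s'\in S_e$.
\item[(3)] Suppose $x\in Z_e$, $s\leq2$ and $c\in W_e^0$. If $x\in X_i$, then $F(z)=(g_i(x),G(h_i(s),c))$. If $x$ lies in no $X_i$, then $F(z)\notin Q$.
\end{enumerate}
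\end{prop}

\begin{proof}
Consider the closed sets
\begin{align*}
\mathcal A&:=\{x\geq3\}\cup\bigcup_e H(Z_e\times[-8,2])\times W_e^0,\\
\mathcal B&:=\bigcup_e\Big((V_e\times\R)\cup\big([-20,2]\times S_e\times(\R\setminus W_e)\big)\Big).
\end{align*}
They are disjoint, so there is a $C^\infty$ function $\beta:\R^3\to[0,1]$ which equals $0$ on $\mathcal A$ and $1$ on $\mathcal B$. Let $T$ be the time-$22$ map of the vector field $\beta\,\partial/\partial x$. It preserves $s$ and $c$, does not decrease $x$, and fixes $\mathcal A$ pointwise. Points of $\mathcal B$ move at unit speed until they reach $\{x=2\}$, so $T(\mathcal B)\subset\{x\geq2\}$. Define
$$F:=(\mathrm{id}\times G)\circ T\circ(H\times \mathrm{id}).$$

By (H3), $F$ maps $\{x<-1\}$ into $\{x\geq1\}$, and it is an affine contraction of $\Omega\cap\{x\geq1\}$ into itself. This gives (1).

If $F(z)\in Q$, then $x\in Z_e$ for some $e$ by (H3), and $(H(x,s),c)\notin\mathcal B$. Hence $s<3$ and $c\in W_e$. The second coordinate $s'$ of $H(x,s)$ lies in $S_e$ by (H2). This gives (2).

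Under the assumptions of (3), $T$ fixes $(H(x,s),c)$, and the claim follows from (H1) and (H2).
\end{proof}

\begin{definition}
A step $z\mapsto F(z)\in Q$ is \emph{regular} if the assumptions of (3) hold. Its \emph{symbol} is the index $i$ for which $x\in X_i$.
\end{definition}

An irregular step may pass through a fold. By (2), it loses the position of $s'$ inside $S_e$, but it does not affect the value of $c$ which enters $G$.

\subsection{Extension to the manifold}
\begin{lemma}\label{extension}
Let $\widetilde\Omega:=\Omega\times[-1,1]^{d-3}$ and $\widetilde F:=F\times\frac12\mathrm{id}$. There is a $C^\infty$ diffeomorphism $f$ of $M$ which equals $\widetilde F$ on a copy of $\widetilde\Omega$, such that every ergodic measure not carried by $\Omega\times\{0\}$ sits on one of finitely many hyperbolic fixed points.
\end{lemma}

\begin{proof}
Let $f_0$ be the time-one map of the negative gradient flow of a Morse function, for a metric which is Euclidean in a Morse chart at a minimum. Near this minimum $f_0$ is a contracting homothety. Identify $\widetilde\Omega$ with a small homothetic box centered there. By the disc theorem there is a diffeomorphism $\Phi$, compactly supported in $\operatorname{int}\widetilde\Omega$, with $\Phi\circ f_0=\widetilde F$ on $\widetilde\Omega$. Put $f:=\Phi\circ f_0$.

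An orbit which enters $\widetilde\Omega$ stays there and approaches $\Omega\times\{0\}$. An orbit which never enters it is an orbit of $f_0$, and converges to a critical point outside $\widetilde\Omega$.
\end{proof}

\section{Construction of the diffeomorphism}\label{sec2}
\subsection{The data}
\begin{definition}\label{data}
A \emph{program} is a set $\cK\subset\N$ together with integers
$$j_k\geq2,\qquad N_k\geq k^2,\qquad D_k\geq j_k\qquad(k\in\cK).$$
\end{definition}

Fix a program. For $k\in\cK$ put
\begin{equation}\label{bk}
\eta_k:=\lambda^{-2D_k-1}\big(-1+3\lambda^{-j_k}+\lambda^{-2j_k}\big),\qquad b_k:=\lambda^{-N_k}\big(-1+3\lambda^{-j_k}+\eta_k\big),
\end{equation}
and put $b_k:=0$ for all other $k\geq0$. Note that $|\eta_k|\leq\lambda^{-j_k-2}$ and $|b_k|\leq\lambda^{-k^2}$.

Let $\psi:\R\to[0,1]$ be smooth, supported in $(\frac14,2)$, and equal to $1$ near $[\frac12,1]$. Define
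$$b(s):=\sum_{k}b_k\,\psi(\eps^{-k}s).$$
The $r$-th derivative of the $k$-th term is $O(\lambda^{2rk-k^2})$, so $b$ is $C^\infty$. The terms have disjoint supports, so $|b|\leq1$ and
\begin{equation}\label{read}
b=b_k\ \text{ near }\ \eps^k[\tfrac12,1]\qquad(k\geq0).
\end{equation}
Define $\widehat b$ by $\widehat b(h_i(s)):=b(s)$ for $s\in I$ and $i\in\{q,q+1\}$, and by $\widehat b:=0$ elsewhere. This function is also $C^\infty$.

\subsection{Three interval maps}
Let $\xi(c):=5+(c-5)/\lambda$. Choose $C^\infty$ maps $\zeta,\theta:[-7,7]\to[-6,6]$ with positive derivative, both equal to $\xi$ on $[4,7]$, as follows.
\begin{itemize}
\item $\zeta(c)=\eps c$ on $[-7,3]$. In $(3,4)$ the map $\zeta$ has exactly one fixed point, and it is hyperbolic.
\item $\theta$ is odd, and $\theta(c)=\lambda c$ for $|c|\leq4/\lambda$. Its fixed points are then $0$ and $\pm5$.
\end{itemize}
We will use two immediate properties.
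\begin{enumerate}
\item[(P1)] $\xi$ maps $[-7,7]$ into $[4,7]$. On $[4,7]$ all three maps contract towards $5$.
\item[(P2)] If $|\theta^m(c)|\leq4$ or $|\lambda^mc|\leq4$, then $\theta^m(c)=\lambda^mc$.
\end{enumerate}

\subsection{The seven states}
For $v=1,\dots,7$, the \emph{state $v$} is the interval $20v+[-7,7]$ of the $c$-axis. From now on, $c$ denotes the local coordinate in $[-7,7]$ of a point in a given state. The data attached to the states are:
$$
\begin{array}{c|c|c|c|c|c}
v&\gamma_v&\widetilde\gamma_v&J_v&J_v^0&\tau_v(s,c)\\ \hline
1&\xi&\xi&|c|<3&|c|\leq2&c\\
2&\zeta&\xi&|c|<3&|c|\leq2&1+c/\lambda\\
3&c/\lambda&c/\lambda&|c|<3&|c|\leq2&c\\
4&c/\lambda&c/\lambda&|c|<3&|c|\leq2&c+\widehat b(s)\\
5&\theta&\theta&|c-3|<2/\lambda&|c-3|\leq1/\lambda&c-3\\
6&\theta&\xi&|c-3|<2/\lambda&|c-3|\leq1/\lambda&\lambda(c-3)\\
7&\theta&\xi&|c|<7&|c|\leq6&
\end{array}
$$
For $e<q/2$, let $W_e$ be given in every state by $|c|<7$, and $W_e^0$ by $|c|\leq6$. For $e=q/2$, let $W_e$ and $W_e^0$ be given in state $v$ by $J_v$ and $J_v^0$.

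Let $\omega:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. We prescribe $G$ on finitely many disjoint rectangles.
\begin{itemize}
\item \emph{Staying.} For $e<q/2$, on $S_e\times[-7,7]$ in state $v$:
$$G(s,c):=\big(s,\ (1-\omega(s))\gamma_v(c)+\omega(s)\widetilde\gamma_v(c)\big),\quad\text{in state }v .$$
\item \emph{Exit.} For $v\leq6$, on $S_{q/2}\times\overline{J_v}$ in state $v$: $\ G(s,c):=(s,\tau_v(s,c))$, in state $v+1$.
\item \emph{Exchange.} On $S_{q/2}\times\overline{J_7}$ in state $7$: $\ G(s,c):=(c,\ 1+p_{q+1}-s)$, in state $1$.
\item \emph{Sink.} On $S_*\times K$, in the global coordinate: $\ G(s,c):=(s,c/100)$.
\end{itemize}

Each formula is injective and has positive Jacobian. We check that the images are pairwise disjoint. The image of the sink rectangle meets no state. Apart from the exchange, the images in a given state lie over different intervals $S_e$. The image of the exchange lies in $\{0.9<c<1.1\}$ in state $1$, and the other images in that state lie in $\{c\geq4\}$.

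All images lie in $\operatorname{int}(I\times K)$. By the disc theorem, $G$ extends to a diffeomorphism $\R^2\to\operatorname{int}(I\times K)$. Proposition \ref{windows} now gives $F$, and lemma \ref{extension} gives $f$. We call $f$ \emph{the diffeomorphism of the program}.

\section{Orbits which do not escape}\label{sec3}
\subsection{Regular and irregular steps}
Let $\Lambda$ be the set of points which have a full $F$-orbit in $Q$. By proposition \ref{windows}(2), every step in $\Lambda$ is a staying step, an exit or an exchange. So every point of $\Lambda$ lies in some state and has $|c|\leq6$. It also has $s\leq1$, unless it is the result of an exchange. Consequently:
\begin{enumerate}
\item[(R1)] Every exchange is regular. So is every staying step which does not immediately follow an exchange.
\item[(R2)] A regular staying step in state $v$ with symbol $i$ replaces $s$ by $h_i(s)$. It replaces $c$ by $\gamma_v(c)$ if $i=0$, and by $\widetilde\gamma_v(c)$ if $1\leq i<q$. Every staying step in state $1$, regular or not, replaces $c$ by $\xi(c)$.
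\item[(R3)] Every exit from a state $v$, regular or not, has $c\in J_v$ and produces $s\in(\frac12,1)$. For $v\neq4$, its effect on $c$ does not depend on $s$.
\item[(R4)] An exit from state $4$ with $|c|\leq2$ is regular, and replaces $c$ by $c+b(s)$.
\item[(R5)] Every exchange has $c<3$. Indeed, $c$ becomes the next value of $s$, and proposition \ref{windows}(2) applies to the next step.
\end{enumerate}

\subsection{The timer}
\begin{lemma}\label{timer}
Let $n,N,m\in\Z$, $i\in\N$ and $j\geq2$. Let $z\in\lambda^{-i}[\frac12,\frac54]$ and $|\eta|\leq\lambda^{-j-2}$.
\begin{enumerate}
\item[(1)] If $c=\lambda^{-n}(1+z)$, then $\lambda^mc\notin[2.9,3.1]$.
\item[(2)] If $c=\lambda^{-n}(1+z)+\lambda^{-N}(-1+3\lambda^{-j}+\eta)$ and $\lambda^mc\in[2.9,3.1]$, then
$$n=N,\qquad i>j,\qquad m=N+j,\qquad \lambda^mc-3=\lambda^j(z+\eta).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda\geq200$, the product of a number in $[\frac12,5]$ with a nonzero integer power of $\lambda$ does not lie in $[2.9,3.1]$. This proves (1). For (2), write $z=\lambda^{-i}y$ and consider the cases.
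\begin{itemize}
\item If $n>N$, then $c<0$.
\item If $n<N$, then $\lambda^nc\in[0.9,1.1]$.
\item If $n=N$ and $i\leq j$, then $\lambda^{N+i}c=y+\lambda^{i-j}(3+\lambda^j\eta)$. This lies in $[0.5,1.3]$ if $i<j$, and in $[3.4,4.3]$ if $i=j$.
\end{itemize}
All these cases are excluded. So $n=N$ and $i>j$. Then $\lambda^{N+j}c=3+\lambda^j(z+\eta)\in[2.9,3.1]$, which forces $m=N+j$.
\end{proof}

\subsection{The level does not increase}
Let $\Lambda^\#\subset\Lambda$ be the set of points whose orbit has infinitely many exchanges in the past and in the future. A \emph{cycle} of such an orbit consists of the steps after one exchange, up to and including the next.

\begin{definition}
The \emph{level} of an exchange is $1$ plus the number of staying steps in state $7$ since the last exit from state $6$.
\end{definition}

\begin{prop}\label{levels}
Consider a cycle of an orbit in $\Lambda^\#$, which follows an exchange of level $\ell$ and ends with an exchange of level $\ell'$. Let $k\geq0$ be the length of the final run of zeros among its staying symbols in state $4$. Then $k\in\cK$, and with $(j,N,D)=(j_k,N_k,D_k)$:
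\begin{enumerate}
\item[(1)] The exchange before the cycle has symbol $q+1$.
\item[(2)] The numbers of staying steps are: $0$ in state $1$, $D$ in state $2$, $N$ in states $3$ and $4$ together, $N+j$ in state $5$, and $2D+1$ in state $6$. All staying symbols in states $2$, $6$ and $7$ are $0$.
\item[(3)] $\ell'\leq\min\{j,2\ell-j\}$. In particular $\ell'\leq\ell$, and $\ell'=\ell$ implies $j=\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: the forced symbols.} By (R3) and (R5), an orbit cannot leave a state while $c\geq4$. By (R2) and (P1), no cycle has a staying step in state $1$, or a nonzero staying symbol in state $2$, $6$ or $7$.

\medskip
\textit{Step 2: the initial value of $c$.} The previous cycle entered state $7$ with some $s=y\in(\frac12,1)$. By step 1 and \eqref{strips}, it reached its exchange with $s=\eps^{\ell-1}y$. So our cycle begins with $c=1+u$, where
\begin{equation}\label{u}
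u=\begin{cases}\eps^\ell y&\text{if the exchange has symbol }q+1,\\ \frac3{4\lambda}-\eps^\ell y&\text{if it has symbol }q.\end{cases}
\end{equation}
Thus $u\in\lambda^{-i}[\frac12,1]$, with $i=2\ell$ in the first case and $i=1$ in the second.

\medskip
\textit{Step 3: contraction.} Let $n'$ be the number of staying steps in state $2$, and $n$ their number in states $3$ and $4$ together. The orbit enters state $3$ with
$$c=1+z,\qquad z:=\lambda^{-2n'-1}(1+u).$$
It reaches the exit of state $4$ with $c=\lambda^{-n}(1+z)\in(0,2)$. At that moment $s\in\eps^k(\frac12,1)$, by (R2), (R3) and \eqref{strips}. By (R4) and \eqref{read}, it enters state $5$ with
$$c=\lambda^{-n}(1+z)+b_k.$$

\medskip
\textit{Step 4: the first test.} Let $m$ be the number of staying steps in state $5$. By (R3) and (P2), $\lambda^mc\in J_5\subset[2.9,3.1]$. Lemma \ref{timer} gives $k\in\cK$, $n=N$ and $m=N+j$. The orbit enters state $6$ with
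$$c=\lambda^j(z+\eta_k)=\lambda^{-(2n'+1-j)}(1+u)+\lambda^{-(2D+1-j)}\big(-1+3\lambda^{-j}+\lambda^{-2j}\big).$$

\medskip
\textit{Step 5: the second test.} This number again has the form in lemma \ref{timer}(2), with $u$ in place of $z$ and $\lambda^{-2j}$ in place of $\eta$. The exit from state $6$ therefore gives $n'=D$ and $i>j$, and it shows that there are $2D+1$ staying steps in state $6$. This completes (2). Since $i>j\geq2$, we are in the first case of \eqref{u}, which proves (1). The orbit enters state $7$ with $c=\lambda(\lambda^ju+\lambda^{-j})>0$.

\medskip
\textit{Step 6: the exchange.} The map $\theta$ preserves the sign of $c$. By (R5) and (P2), after $\ell'-1$ staying steps we have
\begin{equation}\label{final}
c=\lambda^{\ell'+j-2\ell}\,y+\lambda^{\ell'-j}<3.
\end{equation}
Both terms are positive and $y>\frac12$, so neither exponent is positive. This proves (3).
\end{proof}

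\section{Symbolic dynamics}\label{sec4}
\subsection{The words}
For $k\in\cK$, write $(j,N,D)=(j_k,N_k,D_k)$. Let $\cW_k$ be the set of all words
$$*\ 0^{D}\ *\ w_3\ *\ w_4\ *\ w_5\ *\ 0^{2D+1}\ *\ 0^{j-1}\ (q+1),$$
subject to the following conditions.
\begin{itemize}
\item Each of the six stars is $q$ or $q+1$.
\item $w_3,w_4,w_5$ are words in $\{0,\dots,q-1\}$, with $|w_3|+|w_4|=N$ and $|w_5|=N+j$.
\item The final run of zeros in $w_4$ has length exactly $k$.
\end{itemize}
There are $q^{N-k}$ pairs $(w_3,w_4)$ with $|w_4|=k$, and $(q-1)q^{N-k-1}$ pairs for each of the $N-k$ larger values of $|w_4|$. So $\cW_k$ consists of $\nu_k$ words of length $L_k$, where
\begin{equation}\label{count}
L_k=2N+3D+2j+7,\qquad \nu_k=64\,q^{2N+j-k-1}\big(q+(q-1)(N-k)\big).
\end{equation}

Let $\cK_j:=\{k\in\cK:j_k=j\}$. The \emph{loop shift} $\Sigma_j$ is the TMS of the following graph. It has a base vertex, and for each word in $\bigcup_{k\in\cK_j}\cW_k$ a simple loop of the same length through this vertex, labelled by the word. The loops are otherwise disjoint. Let $\Lambda_j\subset\Lambda^\#$ be the set of points all of whose exchanges have level $j$.

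\subsection{The coding and the exponents}
\begin{prop}\label{coding}
There is a continuous bijection $\pi_j:\Sigma_j\to\Lambda_j$ with $\pi_j\circ\sigma=F\circ\pi_j$. Along $\Lambda_j$ the derivative $dF$ preserves the $x$-direction, which it expands by more than $2$, and the $(s,c)$-plane. In the coordinates $(s,y)$ given by $c=1+\eps^jy$ in state $1$, the derivative on this plane over a cycle of length $L$ is
\begin{equation}\label{matrix}
\begin{pmatrix}0&1\\ \pm\eps^{L-j}&0\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
Let $R:=[\frac32,2]\times[\frac12,1]$ in the coordinates $(s,y)$. Suppose that a cycle starts in $R$ and has the staying steps of a word in $\cW_k$, $k\in\cK_j$. The computations in the proof of proposition \ref{levels} show that:
\begin{itemize}
\item at the exits from states $1$ to $4$, we have $0<c<2$;
\item at the exit from state $5$, we have $c-3=\lambda^{-2D-1}(3+\lambda^{-j}(1+y))\in(0,1/\lambda)$;
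\item at the exit from state $6$, we have $c-3=\lambda^{-j}(1+y)\in(0,1/\lambda)$;
\item at the exchange, we have $c=1+y$.
\end{itemize}
Also $s\leq2$ throughout. Hence all the steps are regular. Conversely, by the same list and proposition \ref{windows}(3), a point over $R$ follows a given word $w\in\cW_k$ whenever its $x$-coordinate has itinerary $w$ under the maps $g_i$. The effect of the cycle on $R$ is
$$(s,y)\mapsto(1+y,\ \alpha_w(s)).$$
Here $\alpha_w$ is the composition of the maps $h_i$ along the first $L_k-j$ symbols of $w$, the last of which is the exit from state $6$. It is affine with slope $\pm\eps^{L_k-j}$, and takes values in $(\frac12,1)$. So every cycle maps $R$ into itself, and any two consecutive cycles contract the supremum distance by a factor of at most $\eps$.

It follows that each bi-infinite concatenation of words is followed by exactly one orbit which starts its cycles over $R$. Its $x$-coordinate is determined by the future symbols, and its other coordinates by the past words, in both cases continuously. This defines $\pi_j$. It is injective, because a regular orbit determines its symbols and its states.

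Now take an orbit in $\Lambda_j$. By \eqref{u} and \eqref{final} its cycles start in $R$. By proposition \ref{levels} they have the staying steps of words in $\cW_k$ with $k\in\cK_j$, and all exchanges have symbol $q+1$. So $\pi_j$ is onto.

Finally, along $\Lambda_j$ we have $s<2$, and $c$ lies in the interior of the relevant set $W_e^0$. By \eqref{read}, $b$ is locally constant at the points where it is evaluated. So the formulas above hold in a neighborhood of each starting point, and can be differentiated. This gives \eqref{matrix}.
\end{proof}

Let $\mu$ be an ergodic measure on $\Lambda_j$. By Kac's formula its mean cycle length $\overline L$ is finite. Over $2r$ consecutive cycles of lengths $L^{(1)},\dots,L^{(2r)}$, the product of the matrices \eqref{matrix} is diagonal. Its entries have moduli
\begin{equation}\label{diag}
\eps^{\sum_{i\text{ odd}}(L^{(i)}-j)}\qquad\text{and}\qquad\eps^{\sum_{i\text{ even}}(L^{(i)}-j)}.
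\end{equation}
Since $L_k-j\geq L_k/2$ and $\eps=\lambda^{-2}$, we obtain the following bounds.
\begin{enumerate}
\item[(E1)] Both exponents of $\mu$ in the $(s,c)$-plane are at most $-\frac{\min_{k\in\cK_j}L_k}{2\overline L}\log\lambda<0$.
\item[(E2)] If the cycle lengths are independent and identically distributed, both are at most $-\frac12\log\lambda$, by the law of large numbers.
\end{enumerate}
If $\cK_j$ is finite and non-empty, then $\Sigma_j$ is a subshift of finite type, and \eqref{diag} shows that $\Lambda_j$ is a horseshoe.

\subsection{The list of ergodic measures}
\begin{theorem}\label{structure}
Let $f$ be the diffeomorphism of a program. There is a finite union $\Gamma$ of hyperbolic fixed points and of horseshoes of entropy $\log q$, disjoint from the sets $\Lambda_j$, such that every ergodic measure is carried by $\Gamma$ or by some $\Lambda_j$. The diffeomorphism $f$ is without zero exponents, and
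$$h_{top}(f)=\max\big\{\log q,\ \sup_jh(\Sigma_j)\big\}.$$
\end{theorem}

\begin{proof}
By lemma \ref{extension} and proposition \ref{windows}(1), an ergodic measure which is not carried by $\Lambda$ sits on one of finitely many hyperbolic fixed points. So let $\mu$ be ergodic and carried by $\Lambda$.

Suppose first that exchanges have positive probability. Then $\mu(\Lambda^\#)=1$. By proposition \ref{levels}, the level of the most recent exchange is a measurable function which does not increase along orbits. It is therefore constant almost everywhere, and $\mu$ is carried by some $\Lambda_j$.

Suppose now that almost no orbit has an exchange. Then the state does not decrease along orbits, so it is almost everywhere equal to some $v$. All steps are regular staying steps. Hence $(x,s)$ lies in the planar horseshoe $\Gamma_0$ of the symbols $0,\dots,q-1$, which is conjugate to the full shift on $q$ symbols. There are three cases.
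\begin{itemize}
\item If $v\in\{1,3,4,5\}$, then $c$ evolves by the single increasing map $\gamma_v$. So $\mu$ is carried by $\Gamma_0\times\{c_*\}$, where $c_*$ is a fixed point of $\gamma_v$.
\item If $v\in\{2,6,7\}$ and nonzero symbols have positive probability, then $\mu$ is carried by $\Gamma_0\times\{5\}$, by (P1).
\item If $v\in\{2,6,7\}$ and only the symbol $0$ occurs, then $\mu$ sits on a fixed point of $F$, which lies over a fixed point of $\gamma_v$.
\end{itemize}
Each $\gamma_v$ has finitely many fixed points, all hyperbolic. This gives $\Gamma$.

The exponents on $\Lambda_j$ are nonzero by proposition \ref{coding} and (E1), and the $d-3$ additional exponents equal $-\log2$. The entropy formula follows from proposition \ref{coding} and the variational principle.
\end{proof}

\section{Proof of the main results}
It remains to choose the programs. We use two known results.

\medskip
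\noindent\textbf{Loop shifts} (\cite{G1,G2}; see also \cite[chapter 7]{Ki}). The period of $\Sigma_j$ is $\gcd\{L_k:k\in\cK_j\}$. Given $h>0$, call $\mathsf w_k:=\nu_ke^{-hL_k}$ the \emph{weight} of $k$, and suppose that $\sum_{k\in\cK_j}\mathsf w_k=1$. Then $h(\Sigma_j)=h$, and $\Sigma_j$ has a measure of maximal entropy if and only if $\overline L:=\sum_{k\in\cK_j} L_k\mathsf w_k<\infty$. Under this measure successive loops are independent, and a given loop of length $L$ has probability $e^{-hL}$. The measure is mixing if the period is $1$. An irreducible TMS of finite entropy has at most one measure of maximal entropy.

\medskip
\noindent\textbf{Classification} (\cite{Ho,BB}). Two irreducible TMS with the same finite positive entropy and the same period are almost Borel isomorphic, provided that both have a measure of maximal entropy or neither has.

\medskip
For $q=2$ and $h=\log2$, formula \eqref{count} gives
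\begin{equation}\label{weight}
\mathsf w_k=(N_k-k+2)\,2^{-(k+j_k+3D_k+2)}.
\end{equation}
This grows linearly with $N_k$, which is the compensation described in the introduction.

\medskip
\noindent\textbf{\underline{Proof of theorem \ref{A}:}} Let $q=2$. For each even $j\geq2$, the number $A_j:=(2^{5j+4}-4)/3$ is an integer. Define a program by
$$\cK_j:=\{j+1,j+2\},\qquad D_{j+1}=D_{j+2}:=j,\qquad N_{j+1}:=A_j+j,\qquad N_{j+2}:=A_j+j+2,$$
and $\cK_j:=\varnothing$ for odd $j$.

\underline{Step 1:} Each $\Lambda_j$ with $j$ even is a topologically mixing horseshoe of entropy $\log2$.

\underline{Proof:} By \eqref{weight},
$$\mathsf w_{j+1}+\mathsf w_{j+2}=\frac{2(A_j+1)+(A_j+2)}{2^{5j+4}}=1,$$
so the entropy is $\log2$. The length $L_{j+1}=2N_{j+1}+5j+7$ is odd and $L_{j+2}=L_{j+1}+4$, so the period is $1$.

\underline{Step 2:} $h_{top}(f)=\log2$, and property (1) holds.

\underline{Proof:} The first claim follows from step 1 and theorem \ref{structure}. For every ergodic measure on $\Lambda_j$ we have $\overline L\leq L_{j+1}+4\leq2L_{j+1}$. By (E1), its exponents in the $(s,c)$-plane are at most $-\frac14\log\lambda<-1$. Its other exponents have modulus at least $\log2$. The remaining ergodic measures live on the uniformly hyperbolic set $\Gamma$. So one $\chi>0$ works for all ergodic measures.

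The measure of maximal entropy of each $\Lambda_j$ is a mixing finite Markov chain, and is therefore Bernoulli \cite{FO}. \qed

\medskip
\noindent\textbf{\underline{Proof of theorem \ref{D}:}} By theorem \ref{structure}, a fixed point of $f^n$ lies in $\Gamma$, or in one of the finitely many $\Lambda_j$ with $L_{j+1}\leq n$. Hence $P_n(f)<\infty$. By the Perron--Frobenius theorem, each $\Lambda_j$ with $j$ even contains $(1+o(1))2^n$ such points as $n\to\infty$. These sets are disjoint and infinite in number, so $2^{-n}P_n(f)\to\infty$.

By \cite[theorems 0.1--0.3]{BO}, every $\chi$-hyperbolic measure lifts to an ergodic measure on $\Sigma_\chi$, and the projection preserves the entropy of every measure on $\Sigma_\chi$. So $\Sigma_\chi$ has infinitely many ergodic measures of maximal entropy. Each irreducible component carries at most one of them. \qed

\medskip
In the two remaining proofs we take $\cK_j:=\{2^j(2r+1):r\geq0\}$ for each level $j$ that is used. These sets are pairwise disjoint, so the levels can be programmed independently. We fix $j$, allow constants to depend on it, and enumerate $\cK_j$ as $k_{-1}<k_0<k_1<\cdots$. Then $k_i=O(i)$. We abbreviate $N_{k_i},D_{k_i},L_{k_i},\mathsf w_{k_i}$ to $N(i),D(i),L(i),\mathsf w(i)$.

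\begin{lemma}\label{lengths}
Let $k\in\cK_j$ and $n\geq k^2$. For every integer $L\geq2n+5j+11$ one can choose $N_k\in\{n,n+1,n+2\}$ and $D_k\geq j$ so that $L_k=L$. The resulting numbers $\nu_k$ are at least $q^{2n-k}$, and any two of them differ by a factor of at most $3q^4$.
\end{lemma}

\begin{proof}
Choose $N_k$ with $2N_k\equiv L-2j-7\pmod 3$, and put $D_k:=(L-2N_k-2j-7)/3\geq j$. The bounds on $\nu_k$ follow from \eqref{count}.
\end{proof}

In particular, given $h>0$ and $p\in\N$, we can program $k_{-1}$ and $k_0$ so that their lengths are consecutive multiples of $p$ and their weights are at most $\frac14$. We always do so, and put $\rho_0:=1-\mathsf w(-1)-\mathsf w(0)\in[\frac12,1)$.

\medskip
\noindent\textbf{\underline{Proof of theorem \ref{B}:}} Choose $q$ with $\log q>h(\Sigma)$.

\underline{Step 1:} Let $0<h<\log q$ and $p\in\N$. Level $j$ can be programmed so that $\Sigma_j$ has entropy $h$ and period $p$, either with or without a measure of maximal entropy.

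\underline{Proof:} Put $\kappa:=e^{-hp}/(3q^4)$. Let $i\geq1$, and suppose that $\rho_{i-1}\in(0,1)$ has been defined. Take an integer $n_i\geq k_i^2$, and apply lemma \ref{lengths} to $k_i$, $n_i$ and the successive admissible multiples $L$ of $p$.

The resulting weights tend to $0$, and each is at least $\kappa$ times the previous one. The first is at least $q^{2n_i-k_i}e^{-h(2n_i+5j+11+p)}$. Since $h<\log q$, this is at least $1$ if $n_i\geq Ck_i$, for a suitable integer $C$. So we can choose $L(i)\in p\N$ with
$$\tfrac{\kappa}{2}\rho_{i-1}\leq \mathsf w(i)\leq\tfrac12\rho_{i-1}.$$
Put $\rho_i:=\rho_{i-1}-\mathsf w(i)$. Then $2^{-i-1}\leq\rho_i\leq(1-\frac\kappa2)^i$. Hence the weights sum to $1$, and the period is $p$.

If $n_i=Ck_i^2$, then $L(i)=h^{-1}\log(\nu_{k_i}/\mathsf w(i))=O(i^2)$, and $\sum L(i)\mathsf w(i)<\infty$. If $n_i=Ck_i^2+4^i$, then $L(i)\mathsf w(i)\geq\kappa2^{i-1}$, and the sum diverges.

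\underline{Step 2:} The isomorphism.

\underline{Proof:} Every ergodic measure of $\Sigma$ is carried by one of its countably many irreducible components. A component of zero entropy is a single periodic orbit, and may be discarded. Assign a separate level $j$ to each remaining component, and put $\cK_j:=\varnothing$ for the unused levels.

By step 1 and the classification, we can program each assigned level so that $\Sigma_j$ is almost Borel isomorphic to its component. By proposition \ref{coding}, $\pi_j$ is a Borel isomorphism onto $\Lambda_j$. By theorem \ref{structure}, the disjoint union of the sets $\Lambda_j$ carries every measure on $M\setminus\Gamma$, and $f$ is without zero exponents. \qed

\medskip
\noindent\textbf{\underline{Proof of theorem \ref{C}:}} Let $q=2$, $h=\log2$ and $p=1$, and use all levels $j\geq2$. Put $\bar a_n:=\sup_{m\geq n}\frac1m\sum_{t<m}a_t$, which decreases to $0$. Choose integers $0\leq d_i\leq i$ with
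\begin{equation}\label{di}
\sum_i2^{-d_i}<\infty,\qquad\limsup_{i\to\infty}\,2^{-d_i}/\bar a_i=\infty .
\end{equation}
For example, take an increasing sequence $i_m$ with $\bar a_{i_m}\leq4^{-m}$, and put $d_{i_m}:=m$ and $d_i:=i$ for all other $i$.

\underline{Step 1:} Level $j$ can be programmed so that the weights sum to $1$, $\overline L<\infty$, and for $i\geq2$,
\begin{equation}\label{tails}
N(i)\geq2i,\qquad 2^{-d_i-3}\leq N(i)\mathsf w(i)\leq2^{-d_i+1}.
\end{equation}

\underline{Proof:} We choose integers $E_i\equiv k_i+j+2\pmod3$. The first, $E_1$, is large. For $i\geq2$ we take $E_i=2E_{i-1}-d_i-\delta_i$ with $\delta_i\in\{0,1,2\}$. For $i\geq1$ put
$$\rho_i:=2^{-E_i},\qquad D(i):=\tfrac13(E_i-k_i-j-2),\qquad N(i):=k_i-2+2^{E_i}(\rho_{i-1}-\rho_i).$$
By \eqref{weight}, $\rho_0$ is a dyadic rational, so $N(1)$ is an integer when $E_1$ is large. Also $\mathsf w(i)=\rho_{i-1}-\rho_i$, so the weights sum to $1$.

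If $E_1$ is large enough, induction gives $\Delta_i:=E_i-E_{i-1}\geq\frac12E_{i-1}$ for all $i\geq2$. So $E_i\geq(\frac32)^{i-1}E_1$, while $k_i=O(i)$. Increasing $E_1$ if necessary, we get $D(i)\geq j$ and $N(i)\geq\max\{k_i^2,2i\}$ for all $i\geq1$. For $i\geq2$ we also get
$$N(i)=k_i-3+2^{\Delta_i}\in[2^{\Delta_i},2^{\Delta_i+1}],\qquad \mathsf w(i)\in[2^{-E_{i-1}-1},2^{-E_{i-1}}].$$
This proves \eqref{tails}. Finally $3D(i)\leq E_i\leq3\Delta_i$, so $L(i)=O(N(i))$, and $\overline L<\infty$ by \eqref{di}.

\underline{Step 2:} The measures and their correlations.

\underline{Proof:} Each $\Sigma_j$ has entropy $\log2$ and a mixing measure of maximal entropy. Let $\mu_j$ be its image under $\pi_j$. By theorem \ref{structure}, $\mu_j$ is a measure of maximal entropy of $f$. By (E2) it is $\frac12$-hyperbolic.

Let $\varphi\in C^\infty(M)$ be equal, on $\Lambda$, to the indicator function of state $5$. Put $\overline\varphi:=\int\varphi\,d\mu_j<1$, and let $C_t$ be the covariance of $\varphi$ and $\varphi\circ f^t$ under $\mu_j$.

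Fix $i\geq2$, and let $n:=\lfloor N(i)/2\rfloor\geq i$. A cycle with a word in $\cW_{k_i}$ spends more than $N(i)$ consecutive moments in state $5$. So the set of points which are in state $5$ at the times $0,\dots,n-1$ has measure at least $N(i)\mathsf w(i)/(2\overline L)$. By \eqref{tails},
$$\frac{(1-\overline\varphi)^2\,2^{-d_i}}{16\,\overline L}\ \leq\ \int\Big(\frac1n\sum_{t<n}\varphi\circ f^t-\overline\varphi\Big)^2d\mu_j\ \leq\ \frac2n\sum_{t<n}|C_t| .$$
If $C_t=O(a_t)$, then the right hand side is $O(\bar a_n)$, and hence $O(\bar a_i)$. This contradicts \eqref{di}. \qed

\end{document}
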